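\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theointro}{Theorem}
\newtheorem{corointro}[theointro]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}
\newtheorem*{remas}{Remarks}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\Cb}{\overline{\mathfrak C}}
\newcommand{\Cd}{d^{\mathfrak C}}
\newcommand{\lC}{\ell^{\mathfrak C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\T}{\mathcal T}
\newcommand{\Kt}{\widetilde K}
\newcommand{\ff}{\mathbf f}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title[Weakly convex hulls in $A_2$-buildings]{Weakly convex hulls in $A_2$-buildings and positive representations of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

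\begin{abstract}
We study weakly convex subsets, in the sense of Parreau, of Euclidean buildings of type $A_2$. The main result is that every positive non-Archimedean representation in $\PGL_3$ of a surface group, with or without boundary, preserves a weakly convex subcomplex with finitely many orbits of cells. For surfaces with boundary the complex is explicit in the geometric Fock--Goncharov parameters. These were previously restricted to an open cone, and are now arbitrary. We obtain a polyhedral model for every degeneration of convex projective structures. The main tool holds in all $A_2$-buildings: the singular segments with endpoints in a path-connected set fill the smallest weakly convex set containing it.
\end{abstract}
\maketitle

\section*{Introduction}

Degenerating convex projective structures on a surface $S$ produce actions of $\Ga=\pi_1(S)$ on Euclidean buildings of type $A_2$ \cite{ParComp}. One would like such an action to have a cocompact core which carries its length spectrum, as the minimal subtree does in rank one. Ordinary convexity is too rigid for this purpose \cite{Quint,KlLe}. Parreau \cite{Par} introduced \emph{weak convexity} as a substitute. For surfaces with boundary, she built a cocompact weakly convex core when the geometric Fock--Goncharov parameters lie in a certain open cone.

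Other families have been treated since. For closed surfaces, Loftin, Tamburelli and Wolf \cite{LTW} obtain weakly convex flat surfaces as limits along rays of cubic differentials (see also Reid \cite{Reid1}), and Martone \cite{Mar2} gives conditions for a limit to be an action on a tree. For general limits, Martone \cite{Mar1} describes how the flats joining positive flags intersect. Flamm and Parreau \cite{FlPa} attach to a limit a non-Archimedean Hilbert geometry. Reid \cite{Reid2} attaches to it the dual space of a geodesic current, which is polyhedral when the current is discrete. To our knowledge, the existence of a cocompact weakly convex core for an arbitrary limit has remained open.

We prove it here, for all parameters and also for closed surfaces. We also determine which actions of finitely generated groups on $A_2$-buildings have a cobounded weakly convex invariant subset.

\medskip

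Let us fix the terminology. The model flat is $\Aa=\{v\in\RR^3:\sum v_i=0\}$, with closed Weyl chamber $\Cb=\{v_1\ge v_2\ge v_3\}$. A vector is \emph{singular} if two of its coordinates agree. A building $X$ of type $A_2$ has a vector-valued distance $\Cd:X\times X\to\Cb$. A \emph{$\Cc$-geodesic} is a continuous path $\sigma$ which, in some marked flat, satisfies $\sigma(t')-\sigma(t)\in\Cb$ for $t\le t'$. A subset of $X$ is \emph{weakly convex} if any two of its points are joined by a $\Cc$-geodesic inside it. In \cite{Par} these paths are required to be piecewise affine. They will be so in all the complexes constructed below.

Let $\KK$ be an ultrametric field and $X(\KK)$ the building of $\PGL_3(\KK)$. Let $S$ be a compact connected oriented surface with $\chi(S)<0$. Suppose first that $S$ has nonempty boundary, and let $\T$ be an ideal triangulation. An \emph{FG-parameter} $(Z,E)$ consists of an element $Z_\tau\in\KK\setminus\{0,-1\}$ for each triangle and an element $E_e\in\KK^\times$ for each oriented edge. It defines a representation $\rho_{Z,E}:\Ga\to\PGL_3(\KK)$. Its \emph{geometric parameter} is $(z,s)=(\log|Z|,\log|E|)$.

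A \emph{positive part} of $\KK$ is a subgroup $P\subset\KK^\times$, closed under addition, such that
\[|x+y|=\max(|x|,|y|)\qquad\text{for all }x,y\in P.\]
The basic example is $P=\KK_{>0}$ in an ordered field where $0<x\le y$ implies $|x|\le|y|$. An FG-parameter is \emph{positive} if its coordinates lie in a common positive part.

The main theorem of \cite{Par} assumes $|1+Z_\tau|\ge1$ and $|1+E_e|\ge1$, which is automatic for positive parameters. It also assumes two systems of strict inequalities on $(z,s)$, called left-shifting and edge-separating. Our main result dispenses with both systems.

\begin{theointro}\label{thm-main}
To every real parameter $(z,s)$ is associated an explicit $A_2$-complex $\Kt_{z,s}$ with an action of $\Ga$. Modulo $\Ga$, its cells are one parallelogram for each edge of $\T$, one singular triangle for each triangle of $\T$, and one singular triangle for each boundary component. (Triangles may be reduced to points.)

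For every ultrametric field $\KK$ and every positive FG-parameter $(Z,E)$ with geometric parameter $(z,s)$, there is an injective $\rho_{Z,E}$-equivariant map
\[\Psi:\Kt_{z,s}\to X(\KK)\]
which preserves $\Cd$ and has weakly convex image. In particular the $\Cc$-length spectra of $\rho_{Z,E}$ and of $\Kt_{z,s}$ coincide.
\end{theointro}

\begin{remas}\leavevmode
\begin{enumerate}
\item Some assumption on $(Z,E)$ is needed. Under the conditions $|1+Z_\tau|\ge1$ and $|1+E_e|\ge1$ alone, $(z,s)$ does not determine the length spectrum (Example \ref{ex-cancel}).
\item Suppose that the residue field has characteristic zero and that the coordinates of $(z,s)$ are linearly independent over $\mathbb Q$. Then \emph{every} $(Z,E)$ with geometric parameter $(z,s)$ is positive. Indeed, distinct monomials in $(Z,E)$ have distinct absolute values, so one may take for $P$ the quotients of nonzero polynomials in $(Z,E)$ with coefficients in $\mathbb N$.
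\item The action need not be proper: for $(z,s)=0$ it fixes a point. On its own cone, the theorem of \cite{Par} gives a smaller complex, made of surface and tree pieces, and it also covers some parameters that are not positive.
\end{enumerate}
\end{remas}

Now let $S$ be closed, with an auxiliary hyperbolic metric. Call $\rho:\Ga\to\PGL_3(\KK)$ \emph{positive} if there is a $\rho$-equivariant flag map, defined on the fixed points in $\partial\mathbb H^2$ of nontrivial elements, for which the FG-invariants of all cyclically ordered quadruples are defined and lie in a common positive part. (See \cite{FTWZ} for positivity over real closed fields.)

\begin{theointro}\label{thm-closed}
Every positive representation of a closed surface group in $\PGL_3(\KK)$ preserves a weakly convex subset of $X(\KK)$ which is the union of finitely many orbits of parallelograms and singular triangles.
\end{theointro}

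Both theorems rest on a general fact. An intersection of weakly convex sets need not be weakly convex, so there is no formal reason for hulls to exist. For $M\subset X$, let $H(M)$ be the union of the singular segments, trivial ones included, with both endpoints in $M$.

\begin{theointro}\label{thm-hull}
Let $X$ be any Euclidean building of type $A_2$, possibly exotic or nondiscrete, and let $M\subset X$ be path-connected. Then $H(M)$ is the smallest weakly convex subset of $X$ containing $M$.
\end{theointro}

The closest result that we know is due to Akhmejanov \cite{Akh} (see also \cite{EaLa}). For a generic polygon in the discrete building of $\PGL_3$, he identifies the disk dual to its web with the intersection of its two tropical convex hulls. There is also an analogy with Guirardel's core in a product of trees \cite{Gui}.

\begin{corointro}\label{cor-crit}
Let a group $G$ with finite generating set $G_0$ act on $X$, preserving $\Cd$. Let $o\in X$, and let $M$ be the union of the translates of the segments $[o,go]$, $g\in G_0$.
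\begin{enumerate}
\item The group $G$ preserves a nonempty weakly convex set at bounded distance from $Go$ if and only if $H(M)$ is at bounded distance from $Go$.
\item Suppose that the action is regular, that is, both simple roots of $\Cd(o,go)$ tend to infinity as $g$ leaves finite subsets of $G$. Then $H(M)$ is the union of finitely many orbits of compact convex polygons, and the action is undistorted.
\end{enumerate}
\end{corointro}

The condition in (1) can fail, even for the free group of rank two (Example \ref{ex-none}). Finally we return to real representations.

\begin{theointro}\label{thm-deg}\leavevmode
\begin{enumerate}
\item Suppose that $S$ has boundary. Let $\rho_n:\Ga\to\PGL_3(\RR)$ have FG-parameter $(\exp z^n,\exp s^n)$, and suppose that $(z^n,s^n)/c_n\to(z,s)$, where $c_n\to+\infty$. Then for all $\gamma\in\Ga$,
\[\lC(\rho_n(\gamma))/c_n\to\lC(\gamma,\Kt_{z,s}).\]
\item Suppose that $S$ is closed. Every boundary point of the space of convex projective structures, in the compactification of \cite{ParComp}, is the projectivized $\Cc$-length spectrum of a complex as in Theorem \ref{thm-closed}.
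\end{enumerate}
\end{theointro}

The existence of the limit in (1) already follows from the positivity of traces \cite{FG06}. What is new is its realization by a weakly convex complex for all $(z,s)$.

The proofs borrow two ingredients: the nonnegative transition matrices of Fock and Goncharov \cite{FG06,FG07}, and Parreau's singular triangle of a triple of flags \cite{ParTriples}. We place a large parallelogram in the flat of each edge. A maximum principle shows that a singular segment joining two parallelograms crosses all the intermediate ones. By Theorem \ref{thm-hull}, it then suffices to find the singular segments between two adjacent parallelograms.

We do not settle the analogous question for $\PGL_n$ with $n\ge4$. Theorem \ref{thm-hull} does not extend as it stands. In a flat of type $A_3$, the curve $t\mapsto(10t,\sin t,0,-10t)$ has no chord parallel to an edge of a Weyl chamber, yet it is not weakly convex.

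Section \ref{s-prelim} collects facts on buildings. Section \ref{s-hull} proves Theorem \ref{thm-hull} and its corollary. Section \ref{s-FG} sets up the transition matrices. The invariant complex is built in Section \ref{s-inv}, and Section \ref{s-model} describes it in terms of $(z,s)$. Degenerations are treated in Section \ref{s-deg}.

\section{Geometric preliminaries}\label{s-prelim}

\subsection{The model flat}
We identify $\Aa$ with $\RR^3/\RR(1,1,1)$. A pair of numbers denotes a point of $\Aa$ in the coordinates $\alpha_1(v)=v_1-v_2$ and $\alpha_2(v)=v_2-v_3$. We write $v\le w$ when $w-v\in\Cb$, and $[\![v,w]\!]$ for the parallelogram $\{x:v\le x\le w\}$. The singular directions $(1,0)$, $(-1,1)$, $(0,-1)$ have \emph{type 1}, and their opposites have \emph{type 2}. A \emph{singular triangle} is a possibly trivial equilateral triangle with singular sides.

For $v$ with $\sum v_i=0$, put $\omega(v)=\max v_i$ and $h(v)=\omega(v)+\omega(-v)$. On $\Cb$ we have $\omega=(2\alpha_1+\alpha_2)/3$ and $h=\alpha_1+\alpha_2$. Normalize the Euclidean norm by $\|(1,0)\|=1$. Then
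\begin{equation}\label{eq-norms}
\|v\|\le h(v)\le3\omega(v),\quad\text{with equalities when $v$ has type 2.}
\end{equation}

\subsection{Euclidean buildings}
Let $X$ be a Euclidean building of type $A_2$, with its CAT(0) metric $d$. Put $d_1=\omega\circ\Cd$. The vector $\Cd(x,y)$ is a linear function of $d_1(x,y)$ and $d_1(y,x)$. We use the following standard facts (see \cite{ParImm}).
\begin{itemize}
\item[(B1)] Any two germs of Weyl chambers, with arbitrary tips, lie in a common flat. The same therefore holds for germs of segments.
\item[(B2)] The space of directions $\Sigma_x$ at $x$ is a graph with edges of length $\pi/3$ and girth $6$. Its vertices are the singular directions. The projection $X\setminus\{x\}\to\Sigma_x$ is continuous.
\item[(B3)] The function $d_1$ satisfies the triangle inequality.
\end{itemize}
For (B3), retract a broken segment onto a flat containing its ends. By (B1) the retraction preserves the $\omega$-length, and $\omega$ is subadditive.

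We say that $r$ is \emph{between} $x$ and $y$, in this order, if $d_1(x,r)+d_1(r,y)=d_1(x,y)$.

\begin{lemm}\label{lem-between}
If the segment from $x$ to $y$ is trivial or has type 2, then every point between $x$ and $y$ lies on $[x,y]$.
\end{lemm}
\begin{proof}
By \eqref{eq-norms}, $d(x,r)+d(r,y)\le3d_1(x,y)=d(x,y)$.
\end{proof}

\begin{lemm}\label{lem-straight}
A $\Cc$-geodesic contained in a finite union of compact convex sets can be replaced by one with the same ends, made of finitely many segments, each lying in one of the sets.
\end{lemm}
\begin{proof}
Among the sets containing the initial point, take one which the path visits latest. Go straight to the last point of the path in this set, and repeat. The sets are closed and finite in number, so each step makes progress, and no set is used twice.
\end{proof}

\subsection{The building of norms}\label{ss-norms}
The points of $X(\KK)$ are the homothety classes of diagonalizable norms on $\KK^3$ \cite{ParImm}. A basis $\ff=(f_1,f_2,f_3)$ defines a marked flat, whose point with coordinates $x\in\RR^3$ is the class of
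\[N_{\ff,x}\Big(\sum v_if_i\Big)=\max_i e^{-x_i}|v_i|.\]
A basis diagonalizes a norm $N$ if and only if $\prod N(f_i)=N(f_1\wedge f_2\wedge f_3)$.

Put $\delta(N,N')=\log\sup(N/N')$. If $N^*$ denotes the dual norm, then
\begin{equation}\label{eq-delta}
\begin{aligned}
\delta(N,N_{\ff,x})&=\max_i\,(\log N(f_i)+x_i),\\
\delta(N_{\ff,x},N')&=\max_i\,(\log N'^*(f_i^*)-x_i).
\end{aligned}
\end{equation}
The difference $\delta-d_1$ is one third of the logarithm of a ratio of volumes, so it is additive. Betweenness can therefore be tested with $\delta$.

A flag $F$ has a Busemann map $\beta_F:X(\KK)\to\Aa$, defined up to translation by the norms induced on the successive quotients of $F$. It is $1$-Lipschitz, and it is equivariant for an action of the stabilizer of $F$ on $\Aa$ by translations. On the flat of a basis $\ff$ adapted to $F$, it equals the coordinate map up to translation. If $T$ is upper triangular, then
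\begin{equation}\label{eq-bus}
\beta_F(N_{\ff T,y})=\beta_F(N_{\ff,x})\quad\text{for }x_i=y_i+\log|T_{ii}|.
\end{equation}

\section{Weakly convex hulls}\label{s-hull}

In this section $X$ is any Euclidean building of type $A_2$. Composing all markings with $-\mathrm{id}$ exchanges the two types, and exchanges $d_1(x,y)$ with $d_1(y,x)$. Each statement thus has a mirror statement.

\subsection{Singular sectors}
For a vertex $\xi$ of $\Sigma_x$, let
\[U(x,\xi)=\{y\ne x:\ \angle_x(\xi,y)<2\pi/3\}.\]

\begin{lemm}\label{lem-var}
Let $\sigma$ be a unit speed segment of type 2 from $x$ to $x'\neq x$, with initial direction $\xi$, and let $y\in X$. The function $t\mapsto d_1(\sigma(t),y)$ is convex and piecewise affine, with slopes in $\{-1/3,2/3\}$. Moreover
\[y\in U(x,\xi)\iff d_1(x',y)<d_1(x',x)+d_1(x,y).\]
\end{lemm}
\begin{proof}
Fix $t$. By (B1), some flat contains $y$ and the right germ of $\sigma$ at $t$. Mark it so that $\dot\sigma=(1,1,-2)/3$, and put $v=y-\sigma(t)$. For small $\varepsilon\ge0$,
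\[d_1(\sigma(t+\varepsilon),y)=\max(v_1-\varepsilon/3,\ v_2-\varepsilon/3,\ v_3+2\varepsilon/3).\]
The right derivative is $-1/3$ if $v_3<\max(v_1,v_2)$, that is, if the direction of $y$ makes an angle $<2\pi/3$ with the forward direction. Otherwise it is $2/3$.

The same computation for the left germ shows that the left derivative is $2/3$ if the direction of $y$ makes an angle $<\pi/3$ with the backward direction, and is $-1/3$ otherwise. In the first case the angle with the forward direction exceeds $2\pi/3$, so the right derivative is also $2/3$. This proves convexity.

Since $d_1(x',x)$ is $2/3$ times the length of $\sigma$, equality holds in the triangle inequality if and only if the initial slope is $2/3$.
\end{proof}

\begin{lemm}\label{lem-U}
The set $U(x,\xi)$ contains every singular segment whose endpoints it contains.
\end{lemm}
\begin{proof}
By symmetry assume that $\xi$ has type 2, and choose $x'$ as in Lemma \ref{lem-var}. Orient the given segment $\sigma$ so that it has type 1. By the mirror of Lemma \ref{lem-var}, both $d_1(x,\sigma(t))$ and $d_1(x',\sigma(t))$ have slope $-1/3$ up to some time, and slope $2/3$ afterwards. Their difference is therefore monotone. So the function
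\[d_1(x',x)+d_1(x,\sigma(t))-d_1(x',\sigma(t)),\]
which is positive at both ends, is positive throughout.
\end{proof}

\begin{lemm}\label{lem-sep}
If $M$ is connected and $x\notin H(M)$, then $H(M)\subset U(x,\xi)$ for some vertex $\xi$ of $\Sigma_x$.
\end{lemm}
\begin{proof}
The projection $M'$ of $M$ in $\Sigma_x$ is connected. It contains no pair of opposite vertices, since $x$ would then lie on a singular segment with ends in $M$. If $M'$ contains no vertex, it lies in an open edge, and we take for $\xi$ an end of this edge.

Otherwise, let $V$ be the set of vertices in $M'$. By connectedness, $M'$ is covered by the open stars of the elements of $V$, and $V$ spans a connected subgraph. Since the girth is $6$, a path of three edges without backtracking has opposite ends. The subgraph has no such path, so all its vertices are equal or adjacent to a single vertex $\xi$.

In both cases $M\subset U(x,\xi)$, and Lemma \ref{lem-U} concludes.
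\end{proof}

\subsection{Proof of Theorem \ref{thm-hull}}
The only $\Cc$-geodesic between the ends of a singular segment is that segment, up to parametrization. So every weakly convex set containing $M$ contains $H(M)$.

It remains to join two points of $H(M)$. Replacing $M$ by a path through four of its points, we may assume that $M$ is compact. Then $Y=H(M)$ is compact and connected.

Let $A$ be a marked flat, and let $p\le q$ be two points of $Y\cap A$. We claim that $Y$ meets
\[I=\{x\in[\![p,q]\!]:\ h(x-p)=h(q-x)\}.\]
If $q-p$ is singular, then $I$ is the midpoint of $[p,q]$, and it lies in $Y$ by Lemma \ref{lem-sep}. Otherwise $I$ is a nontrivial segment parallel to the directions $\eta_\pm=\pm(1,-1)$. Suppose that it misses $Y$, and put
\[O_\pm=\{x\in I:\ Y\subset U(x,\eta_\pm)\}.\]

\emph{The sets $O_\pm$ are open in $I$.} Translate $x$ and $x'=x+\eta_\pm$ together in $A$. By Lemma \ref{lem-var} or its mirror, membership in $O_\pm$ means that a continuous function of $(x,y)$ is positive for all $y$ in the compact set $Y$.

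\emph{They cover $I$.} For $x\in I$, let $\xi$ be given by Lemma \ref{lem-sep}. The directions of $q$ and $p$ at $x$ lie in the closed edges $\{(1,0),(0,1)\}$ and $\{(-1,0),(0,-1)\}$ of $\Sigma_x$. Hence $\xi$ is equal or adjacent to an end of each of these two opposite edges. Since the girth is $6$, this forces $\xi=\eta_+$ or $\xi=\eta_-$.

\emph{They are disjoint.} Let $x\in O_+\cap O_-$. No vertex is at distance $<2\pi/3$ from both $\eta_+$ and $\eta_-$. So the connected projection of $Y$ in $\Sigma_x$ lies in one open edge. But $\angle_x(p,q)\ge2\pi/3$.

\emph{Neither is all of $I$.} At the end of $I$ in the direction $\eta_+$, either $p$ is seen in the direction $(-1,0)$, or $q$ is seen in the direction $(0,1)$. Both make an angle $2\pi/3$ with $\eta_+$, so this end is not in $O_+$. Likewise the other end is not in $O_-$.

This contradicts the connectedness of $I$, and the claim follows. Applying it repeatedly gives a nondecreasing Lipschitz map from the dyadic rationals of $[0,1]$ to $Y\cap A$, going from $p$ to $q$. Its continuous extension is a $\Cc$-geodesic in $Y$. \qed

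\subsection{Proof of Corollary \ref{cor-crit}}
(1) The set $H(M)$ is invariant and weakly convex, which gives one implication. Conversely, let $Y$ be a nonempty invariant weakly convex set at bounded distance from $Go$. Then $M$ lies within some distance $R$ of $Y$. Let $[p,q]$ be a singular segment with ends in $M$, and choose $p',q'\in Y$ within $R$ of $p,q$.

By (B3), one simple root of $\Cd(p',q')$ is $O(R)$. A $\Cc$-geodesic from $p'$ to $q'$ in $Y$ therefore lies in a parallelogram of width $O(R)$, and is at Hausdorff distance $O(R)$ from $[p',q']$. By CAT(0) convexity, $[p,q]$ lies within $R$ of $[p',q']$. So $H(M)$ lies within $O(R)$ of $Y$.

(2) Let $M_0=\bigcup_{g\in G_0}[o,go]$. By regularity and (B3), only finitely many translates $gM_0$ are joined to $M_0$ by a singular segment. By (B1) and compactness, $M_0\times gM_0$ is covered by finitely many products $J\times J'$ of segments lying in a common flat. In that flat, the segments of direction $\eta$ from $J$ to $J'$ fill the convex polygon $(J+\RR_{\ge0}\eta)\cap(J'-\RR_{\ge0}\eta)$. This gives the finiteness statement, and Lemma \ref{lem-straight} gives piecewise affine $\Cc$-geodesics.

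The metric $h\circ\Cd$ is bilipschitz to $d$, and it is geodesic on $H(M)$. The action on $H(M)$ is metrically proper and cobounded, so the \v Svarc--Milnor lemma applies. \qed

\begin{exam}\label{ex-none}
Let $t\in\KK$ with $|t|>1$, and rescale so that $\log|t|=1$. Let $G$ be generated by $g=\diag(t^2,t,1)$ and by the transvection $u$ which sends $f_2$ to $f_1+f_2$ and fixes $f_1,f_3$. Let $o$ be the origin of the flat of $\ff$. The Busemann map $\beta$ of the standard flag sends $Go$ into the line $\RR(1,1)$.

In the flat of $(f_1+f_2,f_2,f_3)$, the points $g^{-2n}o$ and $ug^{-n}o$ have coordinates $(-2n,-2n)$ and $(n,-2n)$. The segment joining them is singular. It passes through the point $(0,-2n)$, where $\beta=(0,-2n)$. Hence $H(M)$ is not at bounded distance from $Go$, and $G$ has no nonempty cobounded weakly convex invariant set.
\end{exam}

\section{Fock--Goncharov parameters and positivity}\label{s-FG}

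\subsection{Triangulations and galleries}
If $S$ has boundary, lift $\T$ to the universal cover. Each vertex $a$ has a cyclic stabilizer $\langle\gamma_a\rangle$. The edges at $a$ form a bi-infinite sequence, which we call a \emph{fan}.

If $S$ is closed, choose an oriented nonseparating simple closed geodesic. Triangulate its complement by ideal triangles which spiral towards it, on both sides, in the direction of its orientation (see \cite{BoDr}). The \emph{edges} are the lifts of the spiralling leaves. Each vertex $a$ is the attracting point of a generator $\gamma_a$ of its stabilizer. The edges at $a$ now form two fans, one on each side of the axis of $\gamma_a$.

In both cases, index each fan as $(e_n)_{n\in\mathbb Z}$, with $\gamma_ae_n=e_{n+N}$ and $N>0$. Define the \emph{height}
\[u_a(e_n)=\lfloor n/N\rfloor.\]
Make these choices $\Ga$-equivariantly. In the closed case, the two fans $(e_n)$ and $(e'_n)$ at $a$, of periods $N$ and $N'$, approach the axis as $n\to-\infty$.

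A \emph{corner} at $a$ is a pair of consecutive edges of a fan at $a$ or, in the closed case, one of the pairs $\{e_{kN},e'_{kN'}\}$, $k\in\mathbb Z$. There are finitely many orbits of corners. Each corner $\{ab,ac\}$ spans an ideal triangle $abc$.

A \emph{gallery} is a sequence of edges $e_0,\dots,e_m$ in which consecutive edges form a corner, and the two triangles so attached to each intermediate edge lie on opposite sides of it. It is \emph{monotone} if $u_a$ is monotone along every run of consecutive edges containing a vertex $a$.

\begin{lemm}\label{lem-gallery}
Any two edges are the ends of a monotone gallery.
\end{lemm}
\begin{proof}
List the two edges and those which separate them, in their natural order. If $S$ has boundary, this is a monotone gallery.

If $S$ is closed, the list accumulates on the finitely many lifts of the closed geodesic that separate the two edges. Let $a$ be the attracting end of such a lift. The listed edges at $a$ are the $e_n$ with $n\le n_0$ and the $e'_n$ with $n\le n_0'$, for some $n_0,n_0'$. Let $k$ be the smaller of the heights of $e_{n_0}$ and $e'_{n'_0}$, and delete the listed edges at $a$ of height $<k$. The gap is bridged by the corner $\{e_{kN},e'_{kN'}\}$. On one side of this corner $u_a$ is now constant, so it is monotone along the run.

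A deleted edge $ab$ was the only listed edge at $b$. The deletions therefore do not interfere with each other or with the other runs. Each of those runs lies in one fan, and is monotone.
\end{proof}

\subsection{Frames}
We follow the conventions of \cite[\S2]{Par}. Let $a\mapsto F_a=(p_a,D_a)$ be an equivariant map from vertices to flags, where $p_a$ is a point and $D_a$ a line, also viewed as a linear form. Let $\tau=(a,c,b)$ and $\tau'=(b,d,a)$ be adjacent triangles, with $a,c,b,d$ positively ordered. Let $e=(b,a)$ and $\bar e=(a,b)$. The FG-invariants are
\[Z_\tau=\frac{D_a(p_c)D_c(p_b)D_b(p_a)}{D_a(p_b)D_c(p_a)D_b(p_c)},\qquad
E_e=\mathbf b\big(D_a,\,p_ap_c,\,p_ap_b,\,p_a(D_b\cap D_d)\big),\]
where the cross ratio satisfies $\mathbf b(\infty,-1,0,x)=x$. When $S$ has boundary, every FG-parameter arises from such a map, which is equivariant under $\rho_{Z,E}$ \cite{FG07,Par}.

The \emph{frame of $(a,b)$ facing $c$} is the basis $\ff$, unique up to a common scalar, such that
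\[f_1\in p_a,\quad f_2\in D_a\cap D_b,\quad f_3\in p_b,\quad f_1+f_2+f_3\in p_c.\]
Let $Z$ be the triple ratio of $(F_a,F_c,F_b)$. In this frame $D_c$ has equation $v_1-(1+Z)v_2+Zv_3=0$, so $D_a\cap D_c$ is spanned by $(1+Z)f_1+f_2$. It follows that the frame of $(a,c)$ facing $b$ is
\begin{equation}\label{eq-L}
\ff\,L\,\diag(Z,-1,1),\qquad L=\begin{pmatrix}1&1+Z&1\\0&1&1\\0&0&1\end{pmatrix}.
\end{equation}
For $\tau,\tau'$ as above, the frame of $(a,b)$ facing $d$ is
\begin{equation}\label{eq-edge}
\ff\,\diag\Big((1+Z_\tau)E_{\bar e},\ -1,\ \frac1{(1+Z_{\tau'})E_e}\Big).
\end{equation}
Indeed, write it as $\ff\,\diag(k_1,-1,k_3)$. Then $D_b\cap D_d$ is spanned by $(1+Z_{\tau'})k_3f_3-f_2$. Parametrizing the lines through $p_a$ by $v_2/v_3$ gives $E_e^{-1}=(1+Z_{\tau'})k_3$. Exchanging the two triangles gives $k_1$.

\begin{exam}\label{ex-cancel}
Let $S$ be a one-holed torus and $\KK=\RR((1/t))$, with $|t|>1$. Take $Z_\tau=1$ and $E_e=E_{\bar e}=x_e/2$. By \eqref{eq-L} and \eqref{eq-edge}, a simple closed curve crossing two edges has unimodular holonomy of trace
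\[\frac{(1+x+xy)^2}{xy}-1,\]
where $x,y$ are the values $x_e$ on these edges, suitably ordered. The inverse has the same trace, since the representation is a symmetric square. Take $x=t$, $y=\pm1$, and $x_e=1$ on the third edge. Both choices of sign give the same $(z,s)$, and satisfy $|1+Z_\tau|\ge1$ and $|1+E_e|\ge1$. For $y=1$ the trace has absolute value $|t|$, so the length is nonzero. For $y=-1$ it is $-1-1/t$, so the length is zero.
\end{exam}

From now on the invariants are assumed to lie in a positive part $P$, as in Theorems \ref{thm-main} and \ref{thm-closed}.

\subsection{The singular triangle of a corner}
Let $A_e=A_{ab}$ be the flat joining the flags at the ends of an edge $e=ab$. Consider a corner $\{ab,ac\}$, with $\ff$ and $Z$ as above. Put $z=\log|Z|$ and $z^\pm=\max(\pm z,0)$, so that $\log|1+Z|=z^+$.

Let $A^p$ be the flat of the three points $p_a,p_b,p_c$, and $A^D$ the flat of the basis dual to $D_a,D_b,D_c$. We use the following result \cite[Theorem 2]{ParTriples}, valid when $|1+Z|\ge1$. \emph{The set $\Delta=A^p\cap A^D$ is a singular triangle. Its vertex $v_a$ is the tip of the Weyl chamber $A_{ab}\cap A_{ac}$, and similarly for $v_b$ and $v_c$.}

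\begin{lemm}\label{lem-triple}\leavevmode
\begin{enumerate}
\item In the basis $\ff$, we have $v_a=(z^+,0)$ and $v_b=(0,-z^-)$.
\item We have $A_{ab}\cap A_{ac}=v_a+\Cb$, and on this chamber the coordinates in $\ff$ and in $\ff L$ agree. In the basis $\ff L$, we have $v_c=(z,-z^+)$.
\item We have $\Delta\cap A_{ab}=[v_a,v_b]$.
\end{enumerate}
\end{lemm}
\begin{proof}
Apply the diagonalization criterion of \S\ref{ss-norms}. The basis $\ff L$ diagonalizes $N_{\ff,x}$ if and only if its vectors have the same norms as those of $\ff$, that is, $\alpha_1(x)\ge z^+$ and $\alpha_2(x)\ge0$. This gives $v_a$ and the common chamber. Exchanging $a$ and $b$ reverses $\ff$ and inverts $Z$, which gives $v_b$. Then \eqref{eq-L} gives $v_c$.

By the same criterion, $A_{ab}\cap A^p=\{\alpha_1\ge0,\ \alpha_2\le0\}$. Applied to the dual norm, it gives $A_{ab}\cap A^D=\{\alpha_1\le z^+,\ \alpha_2\ge-z^-\}$. This proves (3).
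\end{proof}

\subsection{Transition matrices}\label{ss-trans}
Let $e_0,\dots,e_m$ be a gallery with $m\ge1$. Write $e_j=(a_j,b_j)$, so that $a_j=a_{j-1}$ or $b_j=b_{j-1}$ at each step. For $j<m$, let $\ff^j$ be the frame of $e_j$ facing the next triangle. Let $\ff^m$ be the frame of $e_m$ facing the previous triangle, with its middle vector negated. By \eqref{eq-edge}, for every $j\ge1$ this second recipe gives $\ff^j$ up to factors in $P$ and a common scalar.

By \eqref{eq-L}, we may choose the scalars so that $\ff^j=\ff^{j-1}T^j$, with $T^j$ as follows.
\begin{itemize}
\item If $a_j=a_{j-1}$, then $T^j$ is a matrix $L$ times a diagonal matrix with entries in $P$. It is upper triangular.
\item If $b_j=b_{j-1}$, the same holds after reversing both bases, and $T^j$ is lower triangular.
\end{itemize}
In each case the six entries of the triangle lie in $P$. Put $t^j_{ik}=\log|T^j_{ik}|$, and let $\Delta_j$ be the singular triangle of the corner $\{e_{j-1},e_j\}$.

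\begin{lemm}\label{lem-entries}\leavevmode
\begin{enumerate}
\item If $t^j_{il}$ and $t^j_{i+1,l}$ are finite, then $t^j_{il}-t^j_{i+1,l}=x_i-x_{i+1}$ for some $x\in\Delta_j\cap A_{e_{j-1}}$, written in the basis $\ff^{j-1}$.
\item If $t^j_{l,k-1}$ and $t^j_{lk}$ are finite, then $t^j_{lk}-t^j_{l,k-1}=y_{k-1}-y_k$ for some $y\in\Delta_j\cap A_{e_j}$, written in the basis $\ff^j$.
\end{enumerate}
\end{lemm}
\begin{proof}
The statements are unchanged by rescaling basis vectors or reversing both bases, so assume $T^j=L$. The differences in (1) are $z^+=\alpha_1(v_a)$, $0=\alpha_1(v_b)$ and $0=\alpha_2(v_a)$. Those in (2) are $z^+=\alpha_1(v_a)$, $-z^+=\alpha_2(v_c)$ and $0=\alpha_2(v_a)$.
\end{proof}

Call a vector or linear form \emph{nonnegative} in a basis if its coordinates lie in $P\cup\{0\}$. A norm is \emph{ahead of} $\ff$ if it is diagonal in a basis of nonnegative vectors. It is \emph{behind} $\ff$ if its dual norm is diagonal in a basis of nonnegative forms. A norm behind $\ff^j$ is behind all later frames, and a norm ahead of $\ff^j$ is ahead of all earlier ones.

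Points of $A_{e_j}$ are both behind and ahead of $\ff^j$. Points of $\Delta_j$ are ahead of $\ff^{j-1}$, because they lie in $A^p$. They are behind $\ff^j$, because they lie in $A^D$: once the middle vector of a frame facing the triangle is negated, the three forms read $(0,0,1)$, $(1,0,0)$ and $(1,1+Z,Z)$.

\begin{lemm}\label{lem-max}
Let $N$ be behind $\ff$ and $N'$ ahead of $\ff$. Put $\lambda_i=\log N(f_i)$ and $\nu_i=\log N'^*(f_i^*)$. For $c_i\in P\cup\{0\}$,
\[N\Big(\sum c_if_i\Big)=\max|c_i|e^{\lambda_i},\qquad N'^*\Big(\sum c_if_i^*\Big)=\max|c_i|e^{\nu_i}.\]
Moreover $\delta(N,N')=\max_i(\lambda_i+\nu_i)$, and $N_{\ff,\nu}$ is between $N$ and $N'$.
\end{lemm}
\begin{proof}
Write $N(v)=\max_kA_k|\varphi_k(v)|$ and $N'^*(\varphi)=\max_lB_l|\varphi(w_l)|$, with $\varphi_k$ and $w_l$ nonnegative. Then $\delta(N,N')=\log\max A_kB_l|\varphi_k(w_l)|$. The three formulas follow, since every sum that occurs has its terms in $P\cup\{0\}$. The last assertion follows from \eqref{eq-delta}.
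\end{proof}

\section{Invariant complexes for positive actions on buildings}\label{s-inv}

\subsection{The cells}\label{ss-cells}
For one vertex $a$ in each orbit, choose a Busemann map $\beta_a$ of $F_a$, and extend the choice equivariantly along a set of coset representatives. Let $\ell_a\in\Aa$ be the vector such that $\beta_a\circ\rho(\gamma_a)=\beta_a+\ell_a$. Fix $R>0$. For a representative vertex $a$ and an edge $e$ at $a$, define $w_{e,a}\in A_e$ by
\begin{equation}\label{eq-w}
\beta_a(w_{e,a})=u_a(e)\,\ell_a+(R,R).
\end{equation}
This is compatible with $\gamma_a$, so it extends equivariantly to all pairs $(e,a)$. At every vertex we then have
\begin{equation}\label{eq-wdiff}
\beta_a(w_{e',a})-\beta_a(w_{e,a})=(u_a(e')-u_a(e))\,\ell_a .
\end{equation}

For $e=ab$, mark $A_e$ so that $\Cb$ points to $F_a$, and put
\[\Pi_e=[\![w_{e,b},w_{e,a}]\!].\]
This does not depend on the order of $a$ and $b$. As $R$ grows, $\Pi_e$ exhausts $A_e$. There are finitely many orbits of corners, so we may and do choose $R$ such that
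\begin{equation}\label{eq-R}
\Delta_\kappa\cap A_e\subset\Pi_e\quad\text{for every corner $\kappa$ and every edge $e\in\kappa$,}
\end{equation}
where $\Delta_\kappa$ is the singular triangle of $\kappa$.

Let $\kappa=\{e,e'\}$ be a corner at $a$. The points $w=w_{e,a}$ and $w'=w_{e',a}$ lie in the common chamber $v_a+\Cb$. In this chamber, let $\nabla_\kappa$ be the singular triangle defined by the three inequalities
\[\alpha_i\ge\min(\alpha_i(w),\alpha_i(w'))\quad(i=1,2),\qquad
\alpha_1+\alpha_2\le\min_{v\in\{w,w'\}}(\alpha_1+\alpha_2)(v).\]
If $w$ and $w'$ are comparable for $\le$, it is a point of $\Pi_e$. Otherwise it fills the notch between $\Pi_e$ and $\Pi_{e'}$.

\subsection{Main result}
The following theorem contains Theorem \ref{thm-closed}.

\begin{theo}\label{thm-Y}
The $\rho$-invariant set
\[Y=\bigcup_e\Pi_e\ \cup\ \bigcup_\kappa(\Delta_\kappa\cup\nabla_\kappa)\]
is weakly convex. Any two of its points are joined by a $\Cc$-geodesic made of finitely many segments, each contained in a cell.
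\end{theo}

\subsection{Crossing the parallelograms}

\begin{prop}\label{prop-cross}
Let $e_0,\dots,e_m$ be a monotone gallery, and let $x\in\Pi_{e_0}$ and $y\in\Pi_{e_m}$. Then each $\Pi_{e_j}$ contains a point between $x$ and $y$.
\end{prop}
\begin{proof}
We may assume $m\ge1$. Let $N,N'$ represent $x,y$, and put $\delta=\delta(N,N')$. Let $\lambda^j,\nu^j$ be the vectors of Lemma \ref{lem-max} for the basis $\ff^j$. That lemma gives
\begin{equation}\label{eq-rec}
\lambda^j_k=\max_l(\lambda^{j-1}_l+t^j_{lk}),\qquad
\nu^{j-1}_i=\max_l(t^j_{il}+\nu^j_l),\qquad
\delta=\max_i(\lambda^j_i+\nu^j_i).
\end{equation}
Let $\mu^j_{ik}$ be the maximum of $v_i-v_k$ over $v\in\Pi_{e_j}$, in the basis $\ff^j$. These numbers satisfy the triangle inequality, and $\Pi_{e_j}$ is defined by the inequalities $v_i-v_k\le\mu^j_{ik}$. For $i\le k$ the maximum is attained at $w_{e_j,a_j}$, so $\mu^j_{13}=\mu^j_{12}+\mu^j_{23}$. Put
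\[\phi^j_{ik}=\lambda^j_k+\nu^j_i-\mu^j_{ik}.\]

\emph{It suffices to show that $\phi^j_{ik}\le\delta$ for all $i,j,k$.} Indeed, consider the point $r$ with coordinates $r_k=\max_i(\nu^j_i-\mu^j_{ik})$ in $\ff^j$. It lies in $\Pi_{e_j}$, by the triangle inequality for $\mu^j$. By \eqref{eq-delta}, $\delta(N_{\ff^j,r},N')\le0$ and $\delta(N,N_{\ff^j,r})=\max_{i,k}\phi^j_{ik}$.

The inequality holds for $i=k$ by \eqref{eq-rec}. Reversing all the bases exchanges the cases $i<k$ and $i>k$. So suppose that $\phi^j_{ik}>\delta$ with $i<k$, and choose such a triple with $k-i$ minimal. Then $\phi^j_{i,k-1}\le\delta$ and $\phi^j_{i+1,k}\le\delta$, whence
\begin{equation}\label{eq-steep}
\lambda^j_k-\lambda^j_{k-1}>\mu^j_{k-1,k},\qquad
\nu^j_i-\nu^j_{i+1}>\mu^j_{i,i+1}.
\end{equation}
The vector $-\lambda^0$ gives the coordinates of $x\in\Pi_{e_0}$, and $\nu^m$ gives those of $y\in\Pi_{e_m}$. So \eqref{eq-steep} forces $0<j<m$.

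Choose $l$ with $\lambda^j_k=\lambda^{j-1}_l+t^j_{lk}$. If $t^j_{l,k-1}$ were finite, then \eqref{eq-rec}, Lemma \ref{lem-entries} and \eqref{eq-R} would give
\[\lambda^j_k-\lambda^j_{k-1}\le t^j_{lk}-t^j_{l,k-1}\le\mu^j_{k-1,k},\]
contrary to \eqref{eq-steep}. So $T^j_{lk}\ne0$ and $T^j_{l,k-1}=0$. This means that $T^j$ is upper triangular and $l=k$.

Similarly, choose $l$ with $\nu^j_i=t^{j+1}_{il}+\nu^{j+1}_l$. The second inequality in \eqref{eq-steep} forces $T^{j+1}_{i+1,l}=0$. So $T^{j+1}$ is upper triangular and $l=i$.

Thus $a_{j-1}=a_j=a_{j+1}$. Call this vertex $a$. Together with \eqref{eq-rec}, we have obtained
\begin{align*}
\lambda^{j-1}_k&=\lambda^j_k-t^j_{kk},&\nu^{j-1}_i&\ge\nu^j_i+t^j_{ii},\\
\lambda^{j+1}_k&\ge\lambda^j_k+t^{j+1}_{kk},&\nu^{j+1}_i&=\nu^j_i-t^{j+1}_{ii}.
\end{align*}
Put $c=(\ell_a)_i-(\ell_a)_k$. By \eqref{eq-bus} and \eqref{eq-wdiff}, for $n=j$ and $n=j+1$,
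\[\mu^n_{ik}+t^n_{ii}-t^n_{kk}-\mu^{n-1}_{ik}=c\,\big(u_a(e_n)-u_a(e_{n-1})\big).\]
Combining these relations gives
\[\phi^{j\pm1}_{ik}\ \ge\ \phi^j_{ik}+c\,\big(u_a(e_j)-u_a(e_{j\pm1})\big).\]

The gallery is monotone, so there is a direction in which $c\,u_a$ is nonincreasing along the whole run of edges containing $a$. One step in that direction, we still have $\phi_{ik}>\delta$, and the argument applies again. We eventually reach the last edge of the run with $\phi_{ik}>\delta$. But we have shown that such an edge has two neighbours in the gallery, both containing $a$. This is a contradiction.
\end{proof}

\subsection{Two adjacent parallelograms}

\begin{prop}\label{prop-corner}
For each corner $\kappa=\{e,e'\}$,
\[H(\Pi_e\cup\Pi_{e'})=\Pi_e\cup\Pi_{e'}\cup\Delta_\kappa\cup\nabla_\kappa.\]
\end{prop}
\begin{proof}
Write $e=ab$ and $e'=ac$. The triangle $\Delta_\kappa$ is swept by the segments parallel to $[v_b,v_c]$, whose ends lie in $\Pi_e$ and $\Pi_{e'}$ by \eqref{eq-R}. The triangle $\nabla_\kappa$ is swept by segments of direction $(1,-1)$ joining the two parallelograms. This gives one inclusion.

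Conversely, let $\sigma$ be a singular segment from a point of $\Pi_e$ to a point of $\Pi_{e'}$. Exchanging $e$ and $e'$ if necessary, assume that it is trivial or has type 2. Use the bases $\ff$ and $\ff L$ on $A_e$ and $A_{e'}$, and let $Q=v_a+\Cb$ be the common chamber.

\emph{First case: $\sigma$ misses $Q$.} Let $x$ be the last point of $\sigma$ in $A_e$, and $y$ its first point in $A_{e'}$. They are distinct, and $x$ comes first. Put
\[m_{ik}=\log|L_{ik}|+y_k-x_i.\]
Then $\delta(N_{\ff,x},N_{\ff L,y})=\max m_{ik}$, and we normalize $y$ so that this maximum is $0$.

By \eqref{eq-delta}, the point of $A_e$ with coordinates $x_i+\max_km_{ik}$ is between $x$ and $y$. By Lemma \ref{lem-between} it lies on $[x,y]$, so it equals $x$. Hence every row of $(m_{ik})$ has maximum $0$. Using the point of $A_{e'}$ with coordinates $y_k-\max_im_{ik}$, we see in the same way that every column has maximum $0$.

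Since $L$ is triangular, $m_{11}=m_{33}=0$. If also $m_{22}=0$, then $x$ and $y$ have the same coordinates, and the inequalities $m_{ik}\le0$ put $x$ in $Q$, which is excluded. So $m_{22}<0$, and therefore $m_{12}=m_{23}=0$. With $\theta=x_1-x_2$, these equalities give
\[x=(\theta,0),\qquad y=(z^+,\theta-z^+),\qquad m_{13}=-\theta\le0,\qquad m_{22}=\theta-z^+<0.\]
Thus $z>0$ and $0\le\theta<z$. By Lemma \ref{lem-triple}, $x\in[v_a,v_b]$ and $y\in[v_a,v_c]$. By \eqref{eq-R} and convexity, $\sigma\subset\Pi_e\cup\Delta_\kappa\cup\Pi_{e'}$.

\emph{Second case: $\sigma$ meets $Q$.} Let $x$ and $y$ be its first and last points in $Q$, and put $w=w_{e,a}$, $w'=w_{e',a}$. We claim that $x\le w$. This is clear if $x$ is the initial point of $\sigma$. Otherwise, along the part of $\sigma$ before $x$, which lies in $A_e$, one simple root increases up to its value at $v_a$. The direction is singular, so the other simple root does not increase. The claim follows.

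Thus $x\in[\![v_a,w]\!]\subset\Pi_e$, and likewise $y\in[\![v_a,w']\!]\subset\Pi_{e'}$. It remains to consider a point $r\in[x,y]$ lying in neither of these two boxes. Then $w$ and $w'$ are incomparable, and both simple roots of $r$ exceed the corresponding minima in the definition of $\nabla_\kappa$. Along $[x,y]$ one simple root then increases while the other decreases, so the direction is $\pm(1,-1)$. Hence $\alpha_1+\alpha_2$ is constant on $[x,y]$, and at most its values at $w$ and $w'$. So $r\in\nabla_\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-Y}}
The set $M=\bigcup_e\Pi_e$ is path-connected, since the two parallelograms of a corner share the point $v_a$. By Proposition \ref{prop-corner}, $Y\subset H(M)$.

Conversely, let $[x,y]$ be a singular segment with ends in two distinct parallelograms, oriented so that it is trivial or has type 2. Join the two edges by a monotone gallery. By Proposition \ref{prop-cross} and Lemma \ref{lem-between}, there are points $r_j\in[x,y]\cap\Pi_{e_j}$ with $r_0=x$ and $r_m=y$. The singular segments $[r_{j-1},r_j]$ cover $[x,y]$. By Proposition \ref{prop-corner}, they lie in the cells attached to the gallery.

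So $Y=H(M)$, and this set is weakly convex by Theorem \ref{thm-hull}. Any two of its points lie in $H(M_1)$, for some connected finite union $M_1$ of parallelograms. The set $H(M_1)$ is weakly convex, and we have just seen that it is covered by finitely many cells. Lemma \ref{lem-straight} concludes. \qed

\section{The $A_2$-complex associated with an arbitrary $(z,s)$}\label{s-model}

In this section $S$ has boundary and $(z,s)$ is any real parameter.

\subsection{Construction}
Let $e=(b,a)$ be an edge of the lifted triangulation, with adjacent triangles $\tau=(a,c,b)$ and $\tau'=(b,d,a)$. Take a copy $A_e$ of $\Aa$, in which $\Cb$ points to $a$, and mark the four points
\begin{equation}\label{eq-model}
\begin{aligned}
v_a(\tau)&=0,& v_b(\tau)&=-(z_\tau^+,z_\tau^-),\\
v_b(\tau')&=(s_{\bar e},s_e),& v_a(\tau')&=v_b(\tau')+(z_{\tau'}^-,z_{\tau'}^+).
\end{aligned}
\end{equation}
Reversing $e$ changes this chart by $(\alpha_1,\alpha_2)\mapsto(s_e-\alpha_2,\,s_{\bar e}-\alpha_1)$, so we keep one flat for each unoriented edge. Now perform two kinds of gluings.
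\begin{itemize}
\item At each corner $a$ of a triangle $\tau$, identify the chambers $v_a(\tau)+\Cb$ of the two adjacent flats, by a translation in the charts pointing to $a$.
\item For each triangle $\tau$, attach a singular triangle $\Delta_\tau$ of side $|z_\tau|$ along the three segments $[v_a(\tau),v_b(\tau)]$.
\end{itemize}
Call the resulting $\Ga$-space $\mathcal X_{z,s}$.

The charts of the flats at a vertex $a$ fit together into a map $\beta_a$ to $\Aa$, on which $\gamma_a$ acts by a translation $\ell_a$. The definitions of \S\ref{ss-cells} therefore make sense in $\mathcal X_{z,s}$. Fix $R$ satisfying \eqref{eq-R}, and let $\Kt_{z,s}$ be the union of the cells $\Pi_e$, $\Delta_\tau$ and $\nabla_\kappa$. The height $u_a$ changes at only one corner in each period of a fan. So there is at most one orbit of nontrivial cells $\nabla_\kappa$ for each boundary component.

A \emph{chain} in $\Kt_{z,s}$ is a finite sequence of points in which consecutive points lie in a common cell. Its $\Cc$-length is the sum of the $\Cc$-lengths of its steps, measured in the cells. Define $\Cd(x,y)$ as the $\Cc$-length of a chain from $x$ to $y$ for which $h$ of the $\Cc$-length is minimal. Put
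\[\lC(\gamma,\Kt_{z,s})=\lim_{n\to\infty}\tfrac1n\Cd(x,\gamma^nx).\]
The proof below shows that these quantities are well defined whenever $(z,s)$ comes from a positive parameter. This is always the case, over the ordered field of real Hahn series with exponents in $\RR$.

\subsection{Proof of Theorem \ref{thm-main}}
Let $(Z,E)$ be positive, with geometric parameter $(z,s)$. By Lemma \ref{lem-triple} and \eqref{eq-edge}, the four vertices lying in the flat $A_e\subset X(\KK)$ are placed as in \eqref{eq-model} (compare \cite[Proposition 4.5]{Par}). We thus obtain an equivariant map $\Psi:\mathcal X_{z,s}\to X(\KK)$, which is a marked isometry on each flat and each triangle. With the corresponding normalization of the maps $\beta_a$, it sends $\Kt_{z,s}$ onto the weakly convex set $Y$ of Theorem \ref{thm-Y}.

\emph{The map $\Psi$ is injective.} Let $x\in X(\KK)$ lie in the images of two distinct pieces, each a flat or a triangle. The path joining them in the dual tree crosses a sequence of edges, in which we include the edge of a piece that is a flat. Extend this sequence to a gallery whose first and last edges or corners give the two pieces. By \S\ref{ss-trans}, $x$ is both behind and ahead of the frame of each edge in the sequence. By Lemma \ref{lem-max}, the flat of each such edge contains a point between $x$ and $x$, so it contains $x$. (For two flats, this is a case of Martone's monotonicity theorem \cite{Mar1}.) By Lemma \ref{lem-triple}, consecutive pieces meet in $X(\KK)$ exactly along the sets that were glued. So the two preimages of $x$ coincide in $\mathcal X_{z,s}$.

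\emph{The map $\Psi$ preserves $\Cd$.} Let $v$ be the $\Cc$-length of a chain from $x$ to $y$. By (B3),
\[\omega(v)\ge d_1(\Psi x,\Psi y),\qquad \omega(-v)\ge d_1(\Psi y,\Psi x).\]
By Theorem \ref{thm-Y} and injectivity, some chain achieves both equalities. So chains minimizing $h(v)=\omega(v)+\omega(-v)$ exist, and all of them have $v=\Cd(\Psi x,\Psi y)$.

Finally, for $g\in\PGL_3(\KK)$, the spectral radius formula shows that $\frac1n\Cd(x,g^nx)$ tends to $\lC(g)$, the ordered vector of logarithms of absolute values of the eigenvalues. Hence the length spectra coincide. \qed

\section{Degenerations of convex projective structures}\label{s-deg}

We prove Theorem \ref{thm-deg}. Fix a nonprincipal ultrafilter $\mathcal U$ and a scaling sequence $c_n\to+\infty$. Let $\RR_{\mathcal U}$ be the ultralimit of the fields $(\RR,|\cdot|^{1/c_n})$. This Robinson field is real closed and ultrametric, and its positive elements form a positive part (see \cite{FlPa}).

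We use the following facts from \cite{ParComp}. If the matrices of a sequence $\rho_n$ and their inverses are bounded for the rescaled absolute values, then $\rho_n$ has an ultralimit $\rho_{\mathcal U}:\Ga\to\PGL_3(\RR_{\mathcal U})$, and
\begin{equation}\label{eq-lim}
\lC(\rho_{\mathcal U}(\gamma))=\lim_{\mathcal U}\lC(\rho_n(\gamma))/c_n.
\end{equation}
Moreover, every boundary point of the compactification is the projectivized length spectrum of such an ultralimit, for a suitable scaling sequence and suitable conjugates of the approximating representations.

(1) The ultralimits of $\exp z^n_\tau$ and $\exp s^n_e$ are nonzero positive elements of $\RR_{\mathcal U}$. They form a positive FG-parameter $(Z,E)$ with geometric parameter $(z,s)$. By \cite[\S5.3]{Par}, since no coordinate of $(Z,E)$ equals $0$, $-1$ or $\infty$, the ultralimit of the normalized representations $\rho_n$ exists and equals $\rho_{Z,E}$. Theorem \ref{thm-main} identifies the left side of \eqref{eq-lim} with $\lC(\gamma,\Kt_{z,s})$. This holds for every $\mathcal U$, so the limit exists in the ordinary sense.

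(2) The holonomies of convex projective structures form a union of connected components of $\mathrm{Hom}(\Ga,\mathrm{SL}_3(\RR))$ \cite{ChGo}, hence a closed semialgebraic set $\mathcal H$. Such a set is a finite union of sets defined by non-strict polynomial inequalities \cite[\S2.7]{BCR}. These pass to the ultralimit, so $\rho_{\mathcal U}$ is an $\RR_{\mathcal U}$-point of $\mathcal H$.

For $\rho\in\mathcal H$, every nontrivial element has three distinct positive eigenvalues. Its attracting flag depends only on its attracting fixed point, and cyclically ordered quadruples of fixed points give quadruples of flags with positive invariants \cite{FG06,FG07}. For a given finite set of elements of $\Ga$, these are first order properties of $\rho$. By the Tarski--Seidenberg principle, they hold for $\rho_{\mathcal U}$.

So $\rho_{\mathcal U}$ is positive, and Theorem \ref{thm-Y} provides an invariant complex $Y$. As in Section \ref{s-model}, minimal chains in $Y$ compute $\Cd$. The $\Cc$-length spectrum of $Y$ is therefore that of $\rho_{\mathcal U}$. \qed

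\end{document}
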